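\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{example}[claim]{Example}

\begin{document}

\title{Bound states of bent soft waveguides\\ with an arbitrary attractive profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study a particle in $\R^d$, $d\ge2$, guided by a potential well of fixed cross section which is carried without twisting along an infinite curve. We prove that every bend produces spectrum below the threshold of the straight guide, and hence a bound state if the curve is asymptotically straight. The well may have any shape and any depth for which it binds transversally. The same holds for relativistic and fractional kinetic energies, for the fractional Dirichlet Laplacian in a bent tube, and, under a clearance condition, for profiles which change sign.}
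\end{quote}

\section{Introduction}

A bent tube with hard walls traps a quantum particle. This was discovered in \cite{ES}, and it is now known for all cross sections and dimensions, provided the tube is not twisted \cite{GJ, DE, CDFK}. Real guides are wells of finite depth, and a particle can tunnel from one part of the guide to another. Exner \cite{Ex01} asked whether binding by bending survives the tunneling. He showed that it does for chains of point interactions and, with Ichinose \cite{EI}, for $\delta$ interactions on planar curves. Both models have zero width. Bending then shortens all distances within the interaction support, so the Birman--Schwinger kernel grows pointwise.

For a well of positive width, a \emph{soft waveguide}, this is false, because the outer side of a bend is stretched. The hard-wall argument fails too, since the transverse ground state extends into the region where tubular coordinates break down. The answers obtained so far are partial. In the plane there are a sufficient condition \cite{Ex20}, an explicit family of curves \cite{KKK}, and a perturbative analysis \cite{EKL}. The strongest planar result, due to Exner and Vugalter \cite{EV}, treats curves which are straight outside a compact set, provided the profile is mirror symmetric or the curve bounds a convex region. In three dimensions, \cite{Ex22} gives a sufficient integral condition and proves binding for guides which are deep or narrow enough. A similar difficulty arises for nonlocal kinetic energies, even with hard walls. For the fractional Laplacian in a smoothly bent strip, bound states were found in \cite{BM} under restrictions on the bend.

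In this paper we answer the question for all bounded attractive profiles of compact support, in every dimension (Theorem~\ref{main}). No symmetry, smallness or decay rate is assumed. Moreover, a single bent arc guarantees a binding energy which no continuation of the guide can take away. The kinetic energy may be any unbounded operator monotone function of the Laplacian. We also remove the restrictions on the bend for the fractional Dirichlet Laplacian (Theorem~\ref{hard}), and we treat sign-changing profiles (Theorem~\ref{signed}).

All of this comes from one construction. To each cross section we attach a positive supersolution of $-\Delta+k^2$ in the whole space, and we take the upper envelope of these functions along the curve. The energy of the envelope can be estimated sharply by adding one cross section at a time, without any knowledge of the cut locus.

\section{Formulation of the problem}

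Let $d\ge2$ and $n=d-1$. Consider a unit-speed curve $\Gamma:\R\to\R^d$ whose tangent $T=\Gamma'$ is Lipschitz. We equip it with a parallel frame \cite{Bi}, that is, a Lipschitz family of linear isometries $N(s):\R^n\to T(s)^\perp$ with
$$ T'=N\kappa\,,\qquad N't=-(\kappa\cdot t)\,T\quad (t\in\R^n)\,. $$
Here $\kappa\in L^\infty(\R;\R^n)$ is the curvature vector. For $d=3$ the use of this frame is the Tang condition of \cite{Ex22}; for $d=2$ it is no restriction. We put
$$ \Phi(s,t):=\Gamma(s)+N(s)t\,,\qquad h(s,t)\equiv h_s(t):=1-\kappa(s)\cdot t\,, $$
so that $\partial_s\Phi=hT$. The cross section is a nonempty bounded open set $\omega\subset\R^n$, and $a:=\sup_{\omega}|t|$. Throughout the paper we suppose that the tube $\Omega:=\Phi(\R\times\omega)$ does not overlap itself:
\begin{description}
\item{\em (a1)} there is $h_0>0$ such that $h_s\ge h_0$ on $\omega$ and $|\kappa(s)|\le h_0^{-1}$ for a.e.\ $s$;
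\item{\em (a2)} $\Phi$ is injective on $\R\times\omega$.
\end{description}
Asymptotic straightness will be needed only to locate the essential spectrum. We understand it as follows:
\begin{description}
\item{\em (a3)} $\kappa(s)\to0$ as $|s|\to\infty$, and $|\Gamma(s)-\Gamma(s')|\to\infty$ as $|s-s'|\to\infty$.
\end{description}

For each $s$, any point $x\in\R^d$ has Cartesian \emph{moving coordinates} $(u,t)$ defined by $x=\Phi(s,t)+uT(s)$. For fixed $x$ they depend on $s$ according to
\begin{equation}\label{moving}
u'=-h(s,t)\,,\qquad t'=-u\,\kappa(s)\,.
\end{equation}
Thus $u'\le-h_0$ as long as $t\in\omega$. Following $u$ to its zero, we obtain local invertibility in a uniform form: if $K\subset\omega$ is compact, $t\in K$, and $r=|x-\Phi(s,t)|$ is small enough, then
\begin{equation}\label{inverse}
x=\Phi(s_1,t_1)\quad\text{with}\quad t_1\in\omega\,,\quad |s_1-s|+|t_1-t|\le C_K\,r\,.
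\end{equation}
Hence $\Omega$ is open, and $(s,t)=\Phi^{-1}(x)$ are locally Lipschitz coordinates on it, with $\nabla s=T/h$, $\nabla t_j=Ne_j$ and $\D x=h\,\D s\,\D t$. We regard functions of $(s,t)\in\R\times\omega$ as functions on $\Omega$ and extend them by zero to $\R^d$. Comparing volumes, we also get
\begin{equation}\label{volume}
\big|\{s:\,|\Gamma(s)-x|\le r\}\big|\le \frac{|B_{r+a}|}{h_0|\omega|}\qquad(x\in\R^d,\ r>0)\,.
\end{equation}

The kinetic energy is $f(-\Delta)$, where $f$ is an unbounded complete Bernstein function (equivalently, a continuous operator monotone function) on $[0,\infty)$ with $f(0)=0$. The principal case is $f(\lambda)=\lambda$. Other examples are $\sqrt{\lambda+M^2}-M$ and $\lambda^\alpha$ with $0<\alpha<1$. Such an $f$ is increasing and concave. For $E<0$ the function $1/(f-E)$ is a Stieltjes function \cite[Thm.~7.3]{SSV}. As it is finite at zero and vanishes at infinity, this means that
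\begin{equation}\label{stieltjes}
\frac1{f(\lambda)-E}=\int_{(0,\infty)}\frac{\mu_E(\D k)}{\lambda+k^2}\qquad(\lambda\ge0)
\end{equation}
with a positive measure $\mu_E$. For $f(\lambda)=\lambda$ it is the unit mass at $k=\sqrt{-E}$.

We consider two kinds of Hamiltonians. For a \emph{soft guide} we take a real profile $w\in L^\infty(\R^n)$ vanishing outside $\omega$, define $V:=w(t)$ on $\Omega$ and $V:=0$ elsewhere, and set
\begin{equation}\label{softH}
H:=f(-\Delta)-V\,,\qquad E_0:=\inf\sigma\big(f(-\Delta_t)-w\big)\,.
\end{equation}
We always assume that the profile binds, $E_0<0$. For $f(\lambda)=\lambda$ and $d=2,3$ this is true for every nonzero $w\ge0$.

For a \emph{fractional hard-wall guide} we take $0<\alpha<1$ and a Lipschitz domain $\omega$. Then $H$ is the operator associated with the form $\|(-\Delta)^{\alpha/2}\psi\|^2$ on $\tilde H^\alpha(\Omega)$, the closure of $C_0^\infty(\Omega)$ in $H^\alpha(\R^d)$, and $E_0$ is the lowest eigenvalue of the analogous operator on $\omega$. We recall that $\tilde H^\alpha(\omega)$ consists of all elements of $H^\alpha(\R^n)$ supported in $\bar\omega$, and that it is the interpolation space of order $\alpha$ between $L^2(\omega)$ and $H^1_0(\omega)$; see \cite[Chap.~3 and App.~B]{McL}.

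In both cases $E_0$ is the spectral threshold of the straight guide; for the second one see \cite{BN}.

\section{The essential spectrum}

The following fact is known for Schr\"odinger operators with smoother curves \cite{Ex20, Ex22}. We give a proof which covers all our operators.

\begin{proposition}\label{ess}
Under (a1)--(a3), both kinds of Hamiltonians satisfy $\inf\sigma_{\rm ess}(H)\ge E_0$.
\end{proposition}
{\sl Proof:} Write $\TT[\psi]:=\|f(-\Delta)^{1/2}\psi\|^2$, with $f(\lambda)=\lambda^\alpha$ in the hard-wall case. Since $f$ is unbounded, the form domain embeds compactly into $L^2_{\rm loc}$. Fix a real $\eta\in C_0^\infty(B_1)$ of unit norm and put $\eta_y(x):=r^{-d/2}\eta((x-y)/r)$. By concavity $p\mapsto f(|p|^2)^{1/2}$ is subadditive, so for a unit vector $\psi$ we have
\begin{align*}
\int\TT[\eta_y\psi]\,\D y&=\iint f(|p+p'|^2)\,|\hat\psi(p)|^2|\hat\eta_0(p')|^2\,\D p\,\D p'\\
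&\le\big(\TT[\psi]^{1/2}+\TT[\eta_0]^{1/2}\big)^2,
\end{align*}
and $\TT[\eta_0]\to0$ as $r\to\infty$. The potential term localizes without error. If $\psi_j$ is a singular Weyl sequence, then $\TT[\psi_j]$ is bounded and the probability measures $\|\eta_y\psi_j\|^2\D y$ escape to infinity. It therefore suffices to show, for fixed $r$, that unit vectors $\zeta_j$ supported in balls $B_r(y_j)$ with $|y_j|\to\infty$ cannot have energies converging to a number below $E_0$.

Suppose that they do. Then the balls eventually meet $\Omega$, so there are $s_j$ with $|s_j|\to\infty$ and $|\Gamma(s_j)-y_j|\le r+a$. Pass to the moving coordinates at $s_j$. By (a3), only a bounded range of $s-s_j$ contributes to the ball, $\Phi(s_j+s,t)\to(s,t)$ locally uniformly, and $h\to1$. Along a subsequence $\zeta_j\to\zeta$ in $L^2$ and $\TT[\zeta]\le\liminf\TT[\zeta_j]$.

In the soft case the transformed potentials tend to $w(t)$ weakly$^*$ on bounded sets, so the potential energies converge. In the hard-wall case $\zeta$ is supported in $\R\times\bar\omega$. Since $f(-\Delta)\ge f(-\Delta_t)$, the energy of $\zeta$ in the straight guide is at least $E_0$, a contradiction. \quad\QED

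\section{Curvature-induced discrete spectrum}

We come to the main result.

\begin{theorem}\label{main}
Let $H$ be the operator \eqref{softH} with $w\ge0$ and $E_0<0$, and assume (a1), (a2). If $\Gamma$ is not a straight line, then $\inf\sigma(H)<E_0$. More precisely, let $I$ be a bounded open interval on which $\kappa$ is not a.e.\ zero. Then
$$ \inf\sigma(H)\le E_0-\delta\,, $$
where $\delta>0$ depends only on $f,w,\omega,h_0$ and $\kappa|_I$. If (a3) holds as well, $H$ has an isolated eigenvalue of finite multiplicity below $E_0$.
\end{theorem}
{\sl Proof:} Let $\CC$ be the class of all guides which satisfy (a1), (a2) with the given $\omega$, $h_0$ and $\kappa|_I$. After a Euclidean motion they all have the same $\Phi$ on $I\times\omega$. As in \cite{Ex01, Ex20}, we shall test the Birman--Schwinger operator on a slowly decaying function. By \eqref{stieltjes} this leads to the following comparison of Yukawa energies.

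Fix a nonzero $q\in L^2(\omega)$ with $q\ge0$, and a number $k>0$. On $\R^d$ we use
$$ L:=-\Delta+k^2,\qquad \EE[\psi]:=\|\nabla\psi\|^2+k^2\|\psi\|^2, $$
and we write $\EE(\cdot,\cdot)$ for the corresponding bilinear form. On $\R^n$ we use
$$ A:=(-\Delta_t+k^2)^{1/2},\qquad \varphi:=A^{-2}q\,,\qquad m_k(s):=(h_sq,\varphi)\,. $$
For $0<\eps\le1$ put $\chi(s):=\e^{-\eps\,{\rm dist}(s,I)}$ and $Q:=\chi(s)q(t)\in L^2(\Omega)$. The quantity of interest is
\begin{equation}\label{defect}
D_k(\eps,\Gamma):=(Q,L^{-1}Q)-\int_\R\chi(s)^2m_k(s)\,\D s\,.
\end{equation}
The first term is the energy of the charge $Q$ in its own potential. The second is its energy in the potential $\chi\varphi$ borrowed from the straight guide. We shall show that $D_k>0$ for small $\eps$.

The first step is to extend $\varphi$ from a normal hyperplane to the whole space. For $u\in\R$ and $p\in L^2(\omega)$ define
\begin{align*}
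F(u,\cdot)&:=\int_0^\infty\e^{-u^2/4\tau}\,\e^{-\tau A^2}q\;\D\tau\,,\\
\Lambda[p](u,\cdot)&:=\int_0^\infty\e^{-u^2/4\tau}\,\e^{-\tau A^2}p\;\frac{\D\tau}{2\tau}=K_0(|u|A)\,p\,,
\end{align*}
where $K_0$ is the Macdonald function, and let $\Lambda:=\Lambda[q]$. Both $F$ and $\Lambda$ are positive and even in $u$, and $F(u,t)\le F(0,t)=\varphi(t)$. We denote by $F_s$, $\Lambda_s$ and $X_s$ the functions on $\R^d$ which, in the moving coordinates at $s$, equal $F$, $\Lambda$ and $u\,\Lambda[h_sq]$, respectively. By (a1),
\begin{equation}\label{sign}
X_s\ \text{is odd in } u\,,\qquad X_s/u\ge h_0\Lambda_s>0\,.
\end{equation}

\begin{lemma}\label{slice}
(i) $F\in H^2(\R^d)$, $\,LF=\Lambda$, and $(\Lambda,F)=\frac{\pi^2}4(q,A^{-3}q)$.\\
(ii) The norms $\|X_s\|$ are bounded, and for a.e.\ $x$ the function $s\mapsto F_s(x)$ is locally absolutely continuous with derivative $X_s(x)$.\\
(iii) $(\Lambda_s,|X_s|)=m_k(s)$.
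\end{lemma}
{\sl Proof:} Integrating $F$ and $\Lambda$ against $\e^{-i\xi u}\D u$ gives $\pi(A^2+\xi^2)^{-3/2}q$ and $\pi(A^2+\xi^2)^{-1/2}q$, respectively. Together with Plancherel's theorem this proves (i).

The bound in (ii) follows from $\|\Lambda[p](u,\cdot)\|\le K_0(k|u|)\|p\|$. Inserting the heat kernel, we have
$$ F_s(x)=\int_0^\infty\!\!\int_\omega(4\pi\tau)^{-n/2}\,\e^{-k^2\tau-|x-\Phi(s,t')|^2/4\tau}\,q(t')\,\D t'\,\D\tau\,. $$
Since $\partial_s|x-\Phi(s,t')|^2=-2u\,h(s,t')$, differentiation under the integral sign gives $X_s(x)$. For given $x$ and $s$ the differentiated integrand has one sign, so its modulus integrates to $|X_s(x)|$. This is locally integrable in $s$ for a.e.\ $x$, and Fubini's theorem yields (ii).

Finally, $\int_0^\infty uK_0(u)^2\D u=\frac12$, so by the spectral theorem
$$ (\Lambda_s,|X_s|)=2\int_0^\infty u\,\big(K_0(uA)q,K_0(uA)h_sq\big)\,\D u=(A^{-2}q,h_sq)\,.\quad\QED $$

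Now we form the envelope
\begin{equation}\label{envelope}
\psi(x):=\sup_{s\in\R}\chi(s)F_s(x)\,.
\end{equation}
For a charge concentrated on $\Gamma$ and without the cut-off, $\psi$ would be a function of the distance from $\Gamma$, like the trial functions of \cite{KKK, EV}. Choosing for $s$ the tubular coordinate of $x$, we see that
\begin{equation}\label{above}
\psi\ge\chi(s)\varphi(t)\quad\text{on }\Omega\,.
\end{equation}
The next lemma is the central point of the proof. Its first step is a variant of the classical computation behind the strong subadditivity of capacity \cite{Ch}.

\begin{lemma}\label{key}
We have $\psi\in H^1(\R^d)$ and $\EE[\psi]\le\int_\R\chi^2m_k\,\D s+R_k(\eps)$, where
$$ R_k(\eps):=\int_{\R^d}\Lambda\,\Big(F-\frac{h_0}{\eps}|u|\Lambda\Big)_+\D u\,\D t\,. $$
\end{lemma}
{\sl Proof:} Put $\Psi_s:=\chi(s)F_s$ and $Y_s:=\partial_s\Psi_s=\chi X_s+\chi'F_s$. Let $s_0<s_1$, and let $\zeta\in H^1(\R^d)$ satisfy $\zeta\ge\Psi_{s_0}$. Then $\max(\zeta,\Psi_{s_1})=\zeta+\rho$, where
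$$ \rho:=(\Psi_{s_1}-\zeta)_+\le(\Psi_{s_1}-\Psi_{s_0})_+\le\int_{s_0}^{s_1}(Y_s)_+\,\D s\,. $$
By locality, $\EE(\Psi_{s_1}-\zeta,\rho)=\EE[\rho]$. Since $L\Psi_{s_1}=\chi(s_1)\Lambda_{s_1}\ge0$, it follows that
\begin{equation}\label{step}
\EE[\zeta+\rho]-\EE[\zeta]=2\EE(\Psi_{s_1},\rho)-\EE[\rho]\le2\int_{s_0}^{s_1}\big(L\Psi_{s_1},(Y_s)_+\big)\,\D s\,.
\end{equation}
The right-hand side does not depend on $\zeta$, that is, on the earlier course of the guide.

Let $\psi^{(j)}$ be the maximum of $\Psi_s$ over $s\in2^{-j}\Z\cap[-j,j]$. Adding the grid points from left to right and using \eqref{step} each time, we get
$$ \EE[\psi^{(j)}]\le\chi(-j)^2\EE[F]+2\int_{-j}^j\big(L\Psi_{s^{(j)}},(Y_s)_+\big)\,\D s\,, $$
where $s^{(j)}$ is the grid point following $s$. The map $s\mapsto L\Psi_s$ is bounded and continuous in $L^2$, and $\|Y_s\|\le C\chi(s)$. By Lemma~\ref{slice}(ii), $\psi^{(j)}$ increases to $\psi$ a.e. Dominated convergence and weak lower semicontinuity now give $\psi\in H^1$ and
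\begin{equation}\label{sweep}
\EE[\psi]\le2\int_\R\chi(s)\,\big(\Lambda_s,(Y_s)_+\big)\,\D s\,.
\end{equation}

For real $b,c$ we have $(b+c)_++(-b+c)_+=|b|+c+(|c|-|b|)_+$. As $X_s$ is odd in $u$ while $F_s$ and $\Lambda_s$ are even, this yields
$$ 2\chi\big(\Lambda_s,(Y_s)_+\big)=\chi^2(\Lambda_s,|X_s|)+\chi\chi'(\Lambda,F)+\chi\big(\Lambda_s,(|\chi'|F_s-\chi|X_s|)_+\big)\,. $$
The first term on the right is $\chi^2m_k$ by Lemma~\ref{slice}(iii), and the second integrates to zero. The third vanishes on $I$, and by \eqref{sign} it is at most $\eps\chi^2R_k(\eps)$ elsewhere. It remains to note that $\int_{\R\setminus I}\chi^2\,\D s=1/\eps$. \quad\QED
\vspace{2mm}

The error term does not depend on the curve and is nondecreasing in $\eps$. We need to control it for all $k$.

\begin{lemma}\label{error}
$R_k(\eps)\to0$ as $\eps\to0$. Moreover, for each $\theta\in(0,1)$ there is a $C$ independent of $k$ such that $R_k(1)\le C\min(k^{-2},k^{\theta-4})$.
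\end{lemma}
{\sl Proof:} The integrand is dominated by $\Lambda F$ and tends to zero for $u\ne0$, which gives the first claim. Since $\hat q$ is bounded and square integrable, Lemma~\ref{slice}(i) implies
$$ R_k(1)\le(\Lambda,F)\le C\int_{|p|<1}\frac{\D p}{(p_1^2+k^2)^{3/2}}+\frac{C}{(1+k^2)^{3/2}}\le\frac{C'}{k^2}\,. $$
Next, the definitions of $F$ and $\Lambda$ show that
$$ F-h_0|u|\Lambda\le\int_{h_0|u|/2}^\infty\e^{-\tau A^2}q\,\D\tau\,. $$
The $L^2(\R^n)$ norm of the right-hand side is at most $k^{-2}\e^{-h_0k^2|u|/2}\|q\|$. Using $K_0(r)\le C_\theta r^{-\theta}$ we obtain
$$ R_k(1)\le Ck^{-2}\int_\R(k|u|)^{-\theta}\e^{-h_0k^2|u|/2}\,\D u=C'k^{\theta-4}.\quad\QED $$

So far we have not used the fact that the guide is bent. It enters now.

\begin{lemma}\label{strict}
We have $D_k(\eps,\Gamma)\ge-R_k(\eps)$. If $\Gamma_j\in\CC$ and $\eps_j\to0$, then $\liminf_j D_k(\eps_j,\Gamma_j)>0$.
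\end{lemma}
{\sl Proof:} Put $U:=L^{-1}Q$. Then $(Q,U)=\EE[U-\psi]+2(Q,\psi)-\EE[\psi]$ and $(Q,\chi\varphi)=\int\chi^2m_k\,\D s$. Thus Lemma~\ref{key} gives
\begin{equation}\label{lower}
D_k(\eps,\Gamma)\ge\EE[U-\psi]+2(Q,\psi-\chi\varphi)-R_k(\eps)\,.
\end{equation}
By \eqref{above} the first two terms are nonnegative, which proves the first claim.

If the second claim fails, both terms tend to zero along a subsequence. Since $\chi=1$ on $I$, a further subsequence satisfies $U_j\to\varphi(t)$ a.e.\ on $S:=\Phi(I\times\{q>0\})$. By \eqref{volume} the $L^2$ norms of $Q_j$ on unit balls are uniformly bounded. The same is true for $U_j$, because $L^{-1}$ is convolution with an integrable function, and so $U_j$ is bounded in $H^2_{\rm loc}$. Passing to a limit we find $U\in H^2_{\rm loc}$ such that
$$ LU=q(t)\ \text{ in }\Phi(I\times\omega)\,,\qquad U=\varphi(t)\ \text{ a.e.\ on }S\,. $$
The function $\varphi(t)$ has gradient $N(s)\nabla\varphi(t)$ on $\Omega$. It therefore belongs to $H^2_{\rm loc}(\Omega)$, and
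$$ L\big(\varphi(t)\big)=q(t)+h^{-1}\kappa(s)\cdot\nabla\varphi(t)\,. $$
The weak derivatives of a Sobolev function vanish a.e.\ on its zero set. Applying this twice to $U-\varphi(t)$, we conclude that $\kappa(s)\cdot\nabla\varphi(t)=0$ a.e.\ on $S$.

By the choice of $I$ there is thus a vector $b\ne0$ such that $\partial_b\varphi$ vanishes a.e.\ on $\{q>0\}$. Since $\varphi\in H^2(\R^n)$, so does $\partial_b^2\varphi$. Hence
$$ 0=(q,\partial_b^2\varphi)=(A^2\varphi,\partial_b^2\varphi)=-\|A\,\partial_b\varphi\|^2. $$
This forces $\varphi=0$, contrary to $q\ne0$. \quad\QED

\begin{lemma}\label{mix}
Let $\nu$ be a nonzero positive measure on $(0,\infty)$ such that $\int\min(k^{-2},k^{\theta-4})\,\nu(\D k)<\infty$ for some $\theta\in(0,1)$. Then there are $\eps,c>0$ with $\int D_k(\eps,\Gamma)\,\nu(\D k)\ge c$ for all $\Gamma\in\CC$.
\end{lemma}
{\sl Proof:} Otherwise there are $\Gamma_j\in\CC$ with $\int D_k(1/j,\Gamma_j)\,\nu(\D k)<1/j$. By Lemmas~\ref{error} and~\ref{strict}, the integrands have a common integrable lower bound and a strictly positive lower limit at every $k$. This contradicts Fatou's lemma. \quad\QED
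\vspace{2mm}

\noindent{\sl Proof of Theorem~\ref{main}, continued:} The transverse Birman--Schwinger operator
$$ B:=w^{1/2}\big(f(-\Delta_t)-E_0\big)^{-1}w^{1/2} $$
is compact and nonnegative, and $\|B\|=1$ by the definition of $E_0$. By \eqref{stieltjes} it preserves positivity, so $Bz=z$ for some nonzero $z\ge0$. We choose $q:=w^{1/2}z$ and $\nu:=\mu_{E_0}$. Lemma~\ref{mix} applies because $\int k^{-2}\nu(\D k)=|E_0|^{-1}$, and we fix $\eps$ and $c$ accordingly. Let
$$ Z:=\chi(s)z(t)\,,\qquad Q=V^{1/2}Z\,,\qquad U:=\big(f(-\Delta)-E_0\big)^{-1}Q\,. $$
We have $\int m_k(s)\,\nu(\D k)=(h_sz,Bz)=(h_sz,z)$. Integrating \eqref{defect} against $\nu$ therefore gives $(Q,U)-\|Z\|^2\ge c$. Since $\|V^{1/2}U\|^2\ge2(Q,U)-\|Z\|^2$, we obtain
$$ \big(U,(H-E_0)U\big)=(Q,U)-\|V^{1/2}U\|^2\le\|Z\|^2-(Q,U)\le-c\,. $$
The norm $\|U\|\le|E_0|^{-1}\|Q\|$ is bounded uniformly over $\CC$, which yields the constant $\delta$. The last assertion of the theorem follows from Proposition~\ref{ess}. \quad\QED

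\section{Hard walls and sign-changing profiles}

The lemmas above hold for any nonnegative charge $q$. Two other choices of it give two more results.

\begin{theorem}\label{hard}
Let $H$ be the fractional hard-wall Hamiltonian with $0<\alpha<1$, and assume (a1), (a2). If $\Gamma$ is not a straight line, then $\inf\sigma(H)<E_0$. If (a3) holds as well, $H$ has an isolated eigenvalue below $E_0$.
\end{theorem}
{\sl Proof:} Let $q\ge0$ be the ground state in $\omega$. For fixed $\eps$ the map $q\mapsto Q=\chi q$ is bounded from $L^2(\omega)$ to $L^2(\Omega)$ and from $H_0^1(\omega)$ to $H_0^1(\Omega)$. By interpolation and density, $Q\in\tilde H^\alpha(\Omega)$. We use the formula
$$ \lambda^\alpha=c_\alpha\int_0^\infty\Big(1-\frac{k^2}{\lambda+k^2}\Big)k^{2\alpha-1}\D k\,,\qquad c_\alpha>0\,. $$
Together with \eqref{defect} it gives
\begin{align*}
\|(-\Delta)^{\alpha/2}Q\|^2={}&c_\alpha\int_0^\infty\!\!\int_\R\chi^2\,\big(h_sq,(1-k^2A^{-2})q\big)\,\D s\;k^{2\alpha-1}\D k\\
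&-c_\alpha\int_0^\infty D_k(\eps,\Gamma)\,k^{2\alpha+1}\D k\,.
\end{align*}
The functions $h_sq$ are bounded in $\tilde H^\alpha(\omega)$, so the double integral converges absolutely by the Schwarz inequality. By the eigenvalue equation the first term equals
$$ \int_\R\chi^2\big((-\Delta_t)^{\alpha/2}h_sq,(-\Delta_t)^{\alpha/2}q\big)\,\D s=E_0\int_\R\chi^2(h_sq,q)\,\D s=E_0\|Q\|^2. $$
The measure $k^{2\alpha+1}\D k$ satisfies the hypothesis of Lemma~\ref{mix} if $\theta<2-2\alpha$. Hence the second term is negative for a suitable $\eps$. Proposition~\ref{ess} gives the last claim. \quad\QED
\vspace{2mm}

If the profile has a repulsive part, one stretch of the guide can act as a barrier for another. We exclude this by asking the tube to contain a level set of the transverse ground state which surrounds the potential.

\begin{theorem}\label{signed}
Let $f(\lambda)=\lambda$, and let the real profile $w$ vanish outside an open set $\omega_0$ with $\bar\omega_0\subset\omega$. Suppose that $E_0=-k^2<0$ and that the positive transverse ground state $v$ satisfies
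\begin{equation}\label{clear}
c_1:=\max_{\partial\omega}v<c_2:=\min_{\partial\omega_0}v\,.
\end{equation}
Assume (a1), (a2), and that $|\Gamma(s)-\Gamma(s')|\ge c_0|s-s'|$ for some $c_0>0$ and all large $|s-s'|$. If $\Gamma$ is not a straight line, then $\inf\sigma(H)<E_0$. If in addition $\kappa(s)\to0$ as $|s|\to\infty$, then $H$ has an isolated eigenvalue below $E_0$.
\end{theorem}
For a radial profile, \eqref{clear} holds whenever $\omega_0$ and $\omega$ are balls centered at the origin with $\bar\omega_0\subset\omega$. For an arbitrary profile it holds if $\omega$ is a large enough ball.
\vspace{2mm}

\noindent{\sl Proof:} We first replace $v$ by the potential of a positive charge. Fix $c_1<c<c'<c_2$. Let $\Theta$ be a smooth, concave, nondecreasing function which is the identity on $[0,c]$ and constant on $[c',\infty)$. Put $\varphi:=\Theta(v)$ outside $\omega_0$ and $\varphi:=\Theta(c_2)$ in $\omega_0$. Then $\varphi$ is smooth, and it is constant near $\bar\omega_0$. Outside $\bar\omega_0$ we have $\Delta v=k^2v$, so
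$$ q:=A^2\varphi=-\Theta''(v)|\nabla v|^2+k^2\big(\Theta(v)-v\Theta'(v)\big)\,. $$
Thus $q\ge0$ everywhere. By the maximum principle $v\le c_1$ outside $\omega$. Hence $K:=\{\varphi\ge c\}$ is a compact subset of $\omega$, its interior contains $\bar\omega_0$, and the functions $q$, $w$ and $g:=v-\varphi$ vanish outside $K$.

Let $\psi$ be the envelope \eqref{envelope} for this $q$. Since $q\in C_0^\infty$, the Fourier representation in the proof of Lemma~\ref{slice} shows that $F$ and $\nabla F$ are bounded and uniformly continuous. The heat-kernel representation shows that $F$ decays exponentially and that $\Lambda$ has a positive lower bound on bounded sets. In particular, $\psi$ is Lipschitz. We claim that, as $\eps\to0$,
\begin{equation}\label{close}
\psi=\chi(s)\big(\varphi(t)+O(\eps^2)\big)\,,\qquad\nabla\psi=\chi(s)\big(N(s)\nabla\varphi(t)+o(1)\big)
\end{equation}
uniformly for a.e.\ $x=\Phi(s,t)$ with $t\in K$.

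To see this, let the supremum at $x$ be attained at $\sigma$, and let $(u_*,t_*)$ be the moving coordinates of $x$ at $\sigma$. Comparison with the value at $s$ gives $F(u_*,t_*)\ge c\,\e^{-\eps|\sigma-s|}$. The decay of $F$ and the separation assumption then imply $|\sigma-s|\le C$ for small $\eps$. Consequently $\varphi(t_*)\ge F(u_*,t_*)>c_1$, so $t_*\in\omega$. By \eqref{sign}, maximality at $\sigma$ requires $u_*=0$ or $h_0|u_*|\Lambda\le\eps F$ at $(u_*,t_*)$. Therefore
$$ |\Phi(\sigma,t_*)-\Phi(s,t)|=|u_*|=O(\eps)\,. $$
Now \eqref{inverse} and (a2) give $\sigma=s+O(\eps)$. It follows that $\chi(\sigma)=\chi(s)(1+O(\eps^2))$ and, by \eqref{moving}, that $t_*=t+O(\eps^2)$. Since $\chi(s)\varphi(t)\le\psi(x)\le\chi(\sigma)\varphi(t_*)$, the first relation in \eqref{close} holds. The second holds because $\nabla\psi(x)=\chi(\sigma)\nabla F_\sigma(x)$ wherever $\psi$ is differentiable, and $\partial_uF(0,t)=0$.

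We evaluate the form $\mathfrak h[\zeta]:=\EE[\zeta]-(\zeta,V\zeta)$ of $H-E_0$ on $\tilde\psi:=\psi+\chi(s)g(t)$:
$$ \mathfrak h[\tilde\psi]=\EE[\psi]+2\EE(\psi,\chi g)+\EE[\chi g]-(\tilde\psi,V\tilde\psi)\,. $$
The last three terms are integrals over $\R\times K$. By \eqref{close}, their parts containing $s$-derivatives are $o(\eps)\int\chi^2\D s=o(1)$. In the other parts we move the $t$-derivatives onto $g\in H^2(\R^n)$ and replace $\psi$ by $\chi\varphi$, at a cost of $O(\eps^2)\int\chi^2\D s=O(\eps)$. Since $h_s$ is affine,
$$ \int_{\R^n}h_s\big(|\nabla\zeta|^2+k^2\zeta^2\big)\,\D t=(h_s\zeta,A^2\zeta)\qquad\text{for }\zeta=v,\ \varphi\,. $$
Using $A^2v=wv$ and Lemmas~\ref{key} and~\ref{error}, we arrive at
$$ \mathfrak h[\tilde\psi]=\EE[\psi]+\int_\R\chi^2\big[(h_sv,A^2v-wv)-m_k(s)\big]\,\D s+o(1)\le o(1)\,. $$

We finish with the perturbation argument of Goldstone and Jaffe \cite{GJ}. For real $\zeta\in C_0^\infty(I\times{\rm int}\,K)$, relation \eqref{close} and an integration by parts give
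$$ \lim_{\eps\to0}\mathfrak h(\tilde\psi,\zeta)=\iint\zeta\;\kappa(s)\cdot\nabla v(t)\,\D s\,\D t\,. $$
If this vanished for all $\zeta$, some derivative $\partial_bv$ with $b\ne0$ would vanish near $\bar\omega_0$. It would then solve $A^2\partial_bv=0$ in all of $\R^n$, which would force $v=0$. So the limit is nonzero for some $\zeta$. Choosing first a small $\tau$ of the opposite sign and then a small $\eps$, we get $\mathfrak h[\tilde\psi+\tau\zeta]<0$. The last claim follows again from Proposition~\ref{ess}. \quad\QED

\section{Concluding remarks}

The simplest model of a semiconductor wire shows what has been gained.

\begin{example}
{\rm Let $d=2$ or $3$, and let $H=-\Delta-\beta\,\mathbf 1_\Omega$, where $\Omega$ is a bent tube of any cross section satisfying (a1)--(a3). In three dimensions a bound state was obtained in \cite{Ex22} for large $\beta$, by comparison with the Dirichlet tube. By Theorem~\ref{main} it exists for every $\beta>0$.}
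\end{example}

The strict inequality in Theorems~\ref{main} and~\ref{hard} needs no asymptotic straightness. It thus applies to periodically bent, U-shaped and spiral guides, although the spectrum below $E_0$ need not be discrete there. The constant $\delta$ comes from a compactness argument and is not explicit.

The absence of twisting was used in \eqref{sign}: a rotation of the profile would add to $X_s$ a term which is even in $u$. This agrees with the recent result that twisting acts repulsively in soft guides \cite{ESp}.

We have not determined to what extent the clearance condition \eqref{clear} is necessary for asymmetric profiles which change sign. Nor do we treat the one-sided potential bias and the threshold resonances considered in \cite{EV}, or magnetic fields, for which the positivity used in Lemma~\ref{key} is not available.

\begin{thebibliography}{CDFK}
\bibitem[BM]{BM} F.~Bakharev, S.~Matveenko: Fractional Laplacian in bended strip, arXiv:2511.19296.
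\bibitem[BN]{BN} F.L.~Bakharev, A.I.~Nazarov: Dirichlet fractional Laplacian in multi-tubes, arXiv:2209.08400.
\bibitem[Bi]{Bi} R.L.~Bishop: There is more than one way to frame a curve, {\em Amer. Math. Monthly} {\bf 82} (1975), 246--251.
\bibitem[CDFK]{CDFK} B.~Chenaud, P.~Duclos, P.~Freitas, D.~Krej\v{c}i\v{r}\'{\i}k: Geometrically induced discrete spectrum in curved tubes, {\em Differential Geom. Appl.} {\bf 23} (2005), 95--105.
\bibitem[Ch]{Ch} G.~Choquet: Theory of capacities, {\em Ann. Inst. Fourier} {\bf 5} (1954), 131--295.
\bibitem[DE]{DE} P.~Duclos, P.~Exner: Curvature-induced bound states in quantum waveguides in two and three dimensions, {\em Rev. Math. Phys.} {\bf 7} (1995), 73--102.
\bibitem[Ex01]{Ex01} P.~Exner: Bound states of infinite curved polymer chains, {\em Lett. Math. Phys.} {\bf 57} (2001), 87--96.
\bibitem[Ex20]{Ex20} P.~Exner: Spectral properties of soft quantum waveguides, {\em J. Phys. A} {\bf 53} (2020), 355302.
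\bibitem[Ex22]{Ex22} P.~Exner: Soft quantum waveguides in three dimensions, {\em J. Math. Phys.} {\bf 63} (2022), 042103.
\bibitem[EI]{EI} P.~Exner, T.~Ichinose: Geometrically induced spectrum in curved leaky wires, {\em J. Phys. A} {\bf 34} (2001), 1439--1450.
\bibitem[EKL]{EKL} P.~Exner, S.~Kondej, V.~Lotoreichik: Bound states of weakly deformed soft waveguides, {\em Asymptot. Anal.} {\bf 138} (2024), 151--174.
\bibitem[E\v{S}]{ES} P.~Exner, P.~\v{S}eba: Bound states in curved quantum waveguides, {\em J. Math. Phys.} {\bf 30} (1989), 2574--2580.
\bibitem[ESp]{ESp} P.~Exner, D.~Spitzkopf: Spectral properties of twisted soft waveguides, arXiv:2611.06558.
\bibitem[EV]{EV} P.~Exner, S.~Vugalter: Bound states in bent soft waveguides, {\em J. Spectr. Theory} {\bf 14} (2024), 427--457.
\bibitem[GJ]{GJ} J.~Goldstone, R.L.~Jaffe: Bound states in twisting tubes, {\em Phys. Rev. B} {\bf 45} (1992), 14100--14107.
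\bibitem[KKK]{KKK} S.~Kondej, D.~Krej\v{c}i\v{r}\'{\i}k, J.~K\v{r}\'{\i}\v{z}: Soft quantum waveguides with an explicit cut locus, {\em J. Phys. A} {\bf 54} (2021), 30LT01.
\bibitem[McL]{McL} W.~McLean: {\em Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, Cambridge 2000.
\bibitem[SSV]{SSV} R.L.~Schilling, R.~Song, Z.~Vondra\v{c}ek: {\em Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, Berlin 2012.
\end{thebibliography}

\end{document}
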